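\documentclass[10pt,fleqn,a4paper]{article}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\dee}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\mathop{\mathrm{Re}}}
\newcommand{\im}{\mathop{\mathrm{Im}}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{The degenerate tori of the 1:$\pm 2$ resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We determine where the frequency map of the $1$:$\pm2$ resonant normal form is degenerate, for both signs and every detuning. At exact resonance the Kolmogorov condition holds everywhere. With detuning it fails on exactly one analytic arc. In the indefinite case the twist vanishes, to leading order, on exactly one other arc. We then include higher order terms in the $1$:$-2$ resonance. There is exactly one twistless torus for each small positive energy and none for negative energy. The Kolmogorov condition does not survive: generic quartic terms create one curve of degenerate tori that ends at the equilibrium, and we find its asymptotic shape. Finally we prove the Kolmogorov condition for all truncated $p$:$-q$ resonances and answer a question of Schmidt and Dullin about their twist.
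\end{abstract}

\section{Introduction}

KAM theory starts from an integrable system whose frequencies vary from torus to torus. Kolmogorov's condition asks that the map from actions to frequencies be regular. The isoenergetic (or twist) condition asks the same of the frequency ratio on an energy surface. Near most elliptic equilibria both can be read off from the Birkhoff normal form. At a low order resonance the frequencies are quotients of Abelian integrals, and one has to locate the zeros of transcendental functions.

Much is known near non-degenerate singularities. Close to a simple focus-focus fibre the Kolmogorov condition holds on every torus \cite{Rink,DV}, while the twist vanishes along a curve \cite{DV}. Close to a hyperbolic fibre the Kolmogorov condition holds if it does on the centre manifold \cite{Zung}. A resonant equilibrium is a degenerate singularity, so these results do not cover it.

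The $1$:$\pm2$ resonance was studied by Cushman, Dullin, Han{\ss}mann and Schmidt \cite{CDHS}. For the indefinite case, which is the basic example of fractional monodromy \cite{NSZ}, they found a line on which the twist vanishes to leading order, and they stated that the Kolmogorov condition holds everywhere. Three points were left unsettled. The Kolmogorov condition rests on a monotonicity lemma that was checked only numerically. Both results are restricted to the indefinite case without detuning. Their extension from the cubic normal form to systems with higher order terms is asserted without estimates. Schmidt and Dullin \cite{SD} later found vanishing twist in the truncated $1$:$-q$ resonances. They suspected, but could not prove, that it does not occur for $p$:$-q$ with $p,q>1$.

Our first step is to treat the whole unfolding, for both signs. In suitable co-ordinates $(\alpha,t)$ on the image of the energy-momentum map the Kolmogorov determinant becomes a quadratic polynomial in $t$ and the leading term of the twist a cubic one. Their coefficients involve a single transcendental function of $\alpha$, which solves a Riccati equation. The use of such equations to check KAM conditions goes back to Horozov \cite{Horozov}. In Section~\ref{freq} this gives both zero sets completely. At resonance we obtain the proof missing in \cite{CDHS}. For every non-zero detuning the Kolmogorov condition fails along one arc. The twistless curve that Dullin and Ivanov \cite{DI} found near a centre-saddle bifurcation continues to infinity, and there is no other. That the leading term of the twist has no zero on the compact tori of the normal form also follows from the monotonicity of the period in quadratic Hamiltonian systems, due to Coppel and Gavrilov \cite{CG}.

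The second step, in Section~\ref{pert}, concerns smooth integrable systems with a compact fibre through a $1$:$-2$ resonant equilibrium. Let $h_0(j)$ be the energy of the short periodic orbit with momentum $j<0$. If $h_0''(0)\neq0$, then the Kolmogorov condition fails on exactly one curve of tori near this fibre, with energy
\[
 h=h_0(j)+\bigl(8h_0''(0)+o(1)\bigr)\frac{j^2}{\log(1/|j|)},\qquad j\uparrow0 .
\]
Thus the assertion in \cite{CDHS} that non-degeneracy on every torus carries over to all integrable systems with the same cubic terms is generically false. The vanishing twist does carry over, and we count the twistless tori.

In the last step we leave the $1$:$\pm2$ resonance. A convexity argument decides the Kolmogorov condition for the truncated $p$:$-q$ resonances and their analogues in any number of degrees of freedom. It also shows that the suspicion of \cite{SD} is correct near the equilibrium, though not globally.

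\section{Normal form}

We keep the notation of \cite{CDHS} for the invariants. Let $z_i=(p_i+\mathrm{i}q_i)/\sqrt2$, and write $z_2^\sigma=\bar z_2$ for $\sigma=+1$ and $z_2^\sigma=z_2$ for $\sigma=-1$. Put
\[
 \pi_1=|z_1|^2,\quad \pi_2=|z_2|^2,\quad
 \pi_3=\re(z_1^2z_2^\sigma),\quad \pi_4=\im(z_1^2z_2^\sigma).
\]
The cubic normal form of the $1$:$2\sigma$ resonance with detuning $\lambda$ is
\begin{equation}\label{nf}
 H=J+K,\qquad J=\pi_1+2\sigma\pi_2,\qquad K=\lambda\pi_1+\sqrt2\,\pi_3 .
\end{equation}
The coefficient of $\pi_3$ is assumed to be non-zero and has been scaled to $\sqrt2$. The integral $J$ generates a circle action. We denote the values of $H,J,K$ by $h,j,k$.

\section{Reduction}

Every circle orbit with $z_1\ne0$ has one point with $z_1>0$. On this slice $(q,p)=(q_2,p_2)$ are canonical co-ordinates of the reduced system, and
\[
 x:=\pi_1=j-\sigma(p^2+q^2),\qquad K=x(\lambda+p).
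\]
Take $\sigma=-1$. Then $\dot x=2qx$, whence $\dot x^2=4P(x)$ with
\begin{equation}\label{P}
 P(x)=x^2(x-j)-(k-\lambda x)^2=x^3-sx^2+2\lambda kx-k^2,\qquad s=j+\lambda^2 .
\end{equation}
Let $\Omega_\lambda$ be the set of $(j,k)$ for which the largest real root $x_+$ of $P$ is simple. Then $x_+>0$, and the interval $[x_+,\infty)$ gives an invariant cylinder in $\R^4$. If $P$ has three distinct positive roots, the interval between the smaller two gives in addition an invariant torus. A triple root occurs at the cusp
\begin{equation}\label{cusp}
 (j,k)=(\lambda^2/3,\;8\lambda^3/27),
\end{equation}
which for $\lambda\neq0$ is the centre-saddle bifurcation.

For $\sigma=+1$ the equation of motion is obtained by changing the signs of $x$, $j$ and $k$. So there is a torus over $(j,k)$ exactly when the polynomial \eqref{P} belonging to $(-j,-k)$ has two distinct negative roots.

\section{Period and action}

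Let $S(j,k)$ be $2\pi$ times the non-trivial action. Since $\partial K/\partial j=k/x$,
\[
 S_k=T=\int\frac{\dee x}{\sqrt P},\qquad S_j=-\int\frac kx\,\frac{\dee x}{\sqrt P},
\]
where $T$ is the reduced period and the integrals run over the range of $x$. On a cylinder the integrals converge and, as in \cite{CDHS}, serve as the definition of $S$. Section~\ref{pert} shows in which sense this describes true tori.

Implicit differentiation gives, for the actions $I=(S/2\pi,j)$,
\[
 \det\frac{\partial^2H}{\partial I^2}=\frac{4\pi^2D}{T^4},\qquad D=S_{jj}S_{kk}-S_{jk}^2 .
\]
The Kolmogorov condition is therefore $D\neq0$. The twist condition says that the second derivative of $S$ with respect to $j$ at fixed $h$ is non-zero, that is, $S_{kk}-2S_{jk}+S_{jj}\ne0$. Under the scaling $(j,k,\lambda)\mapsto(\eps^2j,\eps^3k,\eps\lambda)$ these three terms are multiplied by $\eps^{-4}$, $\eps^{-3}$ and $\eps^{-2}$. The leading term of the twist near the equilibrium is thus $T_k$.

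Cut the $x$-plane along $[x_+,\infty)$ and along a disjoint arc joining the other two roots. Then $w=\sqrt P$ is single valued. Let $\gamma$ be a loop around the arc, oriented so that $\oint_\gamma\dee x/w>0$, and put
\[
 M_n=\frac12\oint_\gamma\frac{x^n\,\dee x}{w^3},\qquad U=\frac12\oint_\gamma\frac{x\,\dee x}{w}.
\]

\begin{lemma}\label{hess}
For $\sigma=-1$ we have, on both cylinders and tori,
\[
 S_{jj}=-\tfrac12kM_1,\qquad S_{jk}=\tfrac12M_2,\qquad S_{kk}=kM_0-\lambda M_1,
\]
and moreover
\begin{equation}\label{hankel}
 2kT_k=-M_3,\qquad 4D=M_1M_3-M_2^2 .
\end{equation}
For $\sigma=+1$ the Hessian of $S$ at $(j,k)$ is minus the above Hessian at $(-j,-k)$.
\end{lemma}

\begin{proof}
Write $S_k$ and $S_j$ as half the integrals over a contour around the range of $x$. Differentiate $S_k$ with respect to $j$ and $k$, and $S_j$ with respect to $j$. The resulting integrands, like $1/w$, are holomorphic in the cut plane and $O(|x|^{-3/2})$. Hence a contour around $[x_+,\infty)$ may be replaced by $\gamma$. This gives the Hessian, and the change of signs gives the last statement. Next, $w^2=P$ and $\oint\dee(x/w)=0$ yield
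\begin{equation}\label{Trel}
 T=M_3-sM_2+2\lambda kM_1-k^2M_0,\qquad 2T=3M_3-2sM_2+2\lambda kM_1 .
\end{equation}
Eliminating $T$ we get $M_3=2\lambda kM_1-2k^2M_0$, and \eqref{hankel} follows.
\end{proof}

It is therefore enough to study $D$ and $T_k$ on $\Omega_\lambda$.

\subsection{Co-ordinates on the image of the energy-momentum map}

Put $d=\sqrt{P'(x_+)}$ and $t=x_+/d>0$. The substitution $x=d\,(u+t)$ gives
\[
 P=d^3v^2,\qquad v^2=u(u^2+\alpha u+1),
\]
where $\alpha>-2$ because there is no root $u>0$. There are three distinct real roots exactly when $\alpha>2$. In particular all tori have $\alpha>2$. Let
\[
 f(t)=t^3-\alpha t^2+t ,
\]
with primes on $f$ denoting $t$-derivatives. Then $P(x)=-d^3f(t-x/d)$, and comparison with \eqref{P} gives
\begin{equation}\label{coef}
 k^2=d^3f(t),\qquad 2\lambda k=d^2f'(t),\qquad 2s=d\,f''(t).
\end{equation}
All points of $\Omega_\lambda$ with $k=0$ have $(\alpha,t)=(2,1)$. For $\lambda\ne0$ and $k\neq0$ we can solve \eqref{coef} and find $d=4\lambda^2f/f'^2$ and
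\begin{equation}\label{param}
 j=\lambda^2\Bigl(\frac{2ff''}{f'^2}-1\Bigr),\qquad k=\frac{8\lambda^3f^2}{f'^3}.
\end{equation}
This is an analytic diffeomorphism from $\{\alpha>-2,\ t>0,\ f>0,\ f'\ne0\}$ onto $\Omega_\lambda\cap\{k\ne0\}$. If $t\to\infty$ with $\alpha$ bounded, then $(j,k)$ tends to the cusp \eqref{cusp}.

Let $N_n=\frac12\oint u^n\,\dee u/v^3$. For $n=2,3$ the contour can be collapsed onto $[0,\infty)$, and $u=\mathrm e^\tau$ gives
\[
 N_2=\int_\R\frac{\dee\tau}{(2\cosh\tau+\alpha)^{3/2}},\qquad
 N_3=\int_\R\frac{\cosh\tau\;\dee\tau}{(2\cosh\tau+\alpha)^{3/2}} .
\]
We define
\[
 r(\alpha)=N_2/N_3\in(0,1),\qquad g(\alpha)=3r^2+2\alpha r+1 .
\]

\begin{lemma}\label{poly}
We have $4D=d^{-3}N_3^2\,Q$ and $2kT_k=-d^{-1/2}N_3\,\Theta$, where
\begin{align*}
 Q&=1-r^2-2(\alpha+2r)\,t-g\,t^2,\\
 \Theta&=1+3rt+3t^2-(3r+2\alpha)\,t^3 .
\end{align*}
\end{lemma}

\begin{proof}
From $\oint\dee(u/v)=0$ and $\oint\dee(1/v)=0$ we get
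\begin{equation}\label{Nrel}
 N_1=N_3,\qquad N_0=-3N_2-2\alpha N_1=-(3r+2\alpha)N_3 .
\end{equation}
Expanding $x^n=d^n(u+t)^n$ gives
\begin{align*}
 d^{1/2}M_3&=N_3+3tN_2+3t^2N_1+t^3N_0,\\
 d^{3}(M_1M_3-M_2^2)&=(N_1+tN_0)(N_3+tN_2)-(N_2+tN_1)^2 .
\end{align*}
Now insert \eqref{Nrel} and use \eqref{hankel}.
\end{proof}

The number of positive roots of $Q$ and $\Theta$ will be decided by their leading coefficients.

\begin{lemma}\label{sign}
We have $r(2)=1/3$, and $r\to0$ as $\alpha\to\infty$. On $(-2,\infty)$ the function $3r+2\alpha$ has exactly one zero $\alpha_T$, and $g$ has exactly one zero $\alpha_K$. Both zeros are negative, and at both the sign changes from negative to positive.
\end{lemma}

\begin{proof}
The quantity $1/r$ is the mean of $\cosh\tau$ for the weight $(1+2\alpha^{-1}\cosh\tau)^{-3/2}$ when $\alpha>0$. This weight increases to $1$ as $\alpha\to\infty$, so $r\to0$.

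Using \eqref{Nrel} and $\oint\dee(u^2/v)=0$ we find
\begin{equation}\label{periods}
 \frac12\oint\frac{\dee u}{v}=\alpha N_2+2N_3,\qquad
 \frac12\oint\frac{u\,\dee u}{v}=-2N_2-\alpha N_3 .
\end{equation}
The $\alpha$-derivatives of the left hand sides are $-N_2/2$ and $-N_3/2$. Hence $\alpha N_2'+2N_3'=-\frac32N_2$ and $2N_2'+\alpha N_3'=-\frac12N_3$. This gives the Riccati equation
\begin{equation}\label{ricc}
 (4-\alpha^2)\,r'=3r^2+\alpha r-1 ,
\end{equation}
and in particular $r(2)=1/3$.

The function $3r+2\alpha$ is negative for $\alpha\le-3/2$ and positive for $\alpha\ge0$. By \eqref{ricc} its derivative at any zero is $5/(4-\alpha^2)>0$. So the zero is unique.

Clearly $g>0$ for $\alpha\ge0$. At a zero of $g$ we have $\alpha=-(3r^2+1)/(2r)$, so that
\[
 0<4-\alpha^2=\frac{(1-r^2)(9r^2-1)}{4r^2},\qquad
 r'=-\frac{6r^2}{9r^2-1},\qquad g'=\frac{4r}{9r^2-1}>0 .
\]
Thus there is at most one zero. As $e=\alpha+2\downarrow0$ the integrals are dominated by small $\tau$, and $N_2\sim2/e$, $N_3-N_2\sim\frac12\log(1/e)$. Hence $1-r\sim\frac e4\log(1/e)$, and $g=2er-(1-r)(3r-1)$ is negative for small $e$.
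\end{proof}

\section{Frequency Map}\label{freq}

\begin{theorem}[Vanishing twist]\label{twist}
Let $\lambda$ be arbitrary. On the cylinders of the $1$:$-2$ normal form the function $k\mapsto T(j,k)$ has no critical point if $j\le\lambda^2/3$. If $j>\lambda^2/3$ it has exactly one, and there $T_{kk}<0$. These points form an analytic arc from the cusp to infinity, which for $\lambda=0$ is the half-line $k=0$, $j>0$. On the tori of \eqref{nf}, for either sign of $\sigma$, we have $T_k\ne0$.
\end{theorem}

\begin{proof}
First let $k=0$, so that $(\alpha,t)=(2,1)$ and $N_0=-5N_3$. Then $M_1$ is a positive multiple of $N_1+N_0<0$. So $T_k=-\lambda M_1$ vanishes only for $\lambda=0$. In that case $j>0$ and $T_{kk}=M_0<0$.

For $k\neq0$ we need the zeros of $\Theta$. The function $\Theta/t^3$ has negative $t$-derivative and decreases from $+\infty$ to $-(3r+2\alpha)$. It has a positive zero exactly when $\alpha>\alpha_T$, and this zero $t$ is unique and simple. The identity
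\[
 \Theta=2tf-(t^2-1)(2t^2+3rt+1)
\]
shows that $f(t)>0$, as \eqref{coef} requires, exactly when $t>1$. Since $\Theta=4-2\alpha$ at $t=1$, this means $\alpha<2$. In particular there are no zeros on tori.

So let $\alpha_T<\alpha<2$ and $\Theta=0$. Then $2\alpha t^3=1+3t^2-3rt(t^2-1)<4t^2$, that is, $\alpha t<2$. Consequently
\begin{equation}\label{ineq}
 f'>3t^2-3>0,\qquad 3f-tf'=t(2-\alpha t)>0 .
\end{equation}
For $\lambda=0$ the first inequality contradicts \eqref{coef}, which finishes that case. For $\lambda\ne0$ it shows that \eqref{param} maps these zeros onto one analytic arc, parametrised by $\alpha\in(\alpha_T,2)$. As $\alpha\downarrow\alpha_T$ we have $t\to\infty$, and the arc tends to the cusp. As $\alpha\uparrow2$ we have $t\to1$, $f'\to0$ and $f''\to2$. Then $ff''/f'^2>tf''/(3f')\to\infty$, so $j\to+\infty$.

It remains to show that $T_{kk}<0$ on the arc, because then $j$ is strictly monotone along it. In the appendix we derive
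\begin{equation}\label{PF}
 (k\delta\,T_k)_k=3(2\lambda j-5k)\,T+3\lambda U ,
\end{equation}
where $k^2\delta=d^6(4-\alpha^2)$ is minus the discriminant of $P$. On the arc $\delta>0$, and we have three estimates. From $P(j)\le0$ we get $j\le x_+$. From \eqref{coef} and \eqref{ineq} we get $k/\lambda=2d\,f/f'>\frac23x_+$. Finally $3r+2\alpha>0$ implies $\alpha+2r>0$, so that \eqref{periods} gives $U=x_+T-d^{1/2}N_3(\alpha+2r)<x_+T$. Dividing \eqref{PF} by $\lambda$ we obtain
\[
 \frac k\lambda\,\delta\,T_{kk}<(6-10+3)\,x_+T<0 ,
\]
as required.
\end{proof}

\begin{theorem}[Kolmogorov condition]\label{kolm}
For the normal form \eqref{nf} the following holds.
\begin{enumerate}
\item[(a)] If $\lambda=0$, then $D<0$ on every regular cylinder and torus, for both signs of $\sigma$.
\item[(b)] If $\lambda\ne0$ and $\sigma=-1$, then $D<0$ on every torus. On the cylinders $D$ vanishes exactly along one analytic arc. This arc lies in $\lambda k>0$ and runs from the cusp to $j=-\infty$.
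\item[(c)] If $\lambda\ne0$ and $\sigma=+1$, then $D$ vanishes exactly along one analytic arc of tori. This arc lies in $\lambda k<0$ and runs to $j=+\infty$ from the elliptic periodic orbit with
\[
 j=\Bigl(2+\frac4{\sqrt3}\Bigr)\lambda^2,\qquad k=-\frac29\,(3+\sqrt3)\,\lambda^3 .
\]
\end{enumerate}
On both arcs the gradient of $D$ is non-zero.
\end{theorem}

\begin{proof}
Write $Q$ in the form
\begin{equation}\label{Qf}
 Q=f'(t)-r^2-4rt-(3+g)\,t^2 .
\end{equation}
Since $\alpha>-2$ and $0<r<1$ we have $3+g>0$. Hence $Q<f'(t)$ for all $t\ge0$. By \eqref{coef}, $Q<0$ whenever $\lambda k\le0$. This proves (a).

Let $\lambda\ne0$. For $\alpha\le\alpha_K$ we have $g\le0$ and $2r(\alpha+2r)=g+r^2-1<0$. So $Q>0$ for all $t\geq0$. For $\alpha>\alpha_K$ the polynomial $Q$ is concave and positive at $t=0$. It has exactly one positive root $t_K(\alpha)$, which is simple. On $[0,t_K]$ we have $f'>Q\ge0$, and therefore
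\begin{equation}\label{fpos}
 f>0\quad\text{and}\quad f'>0\qquad\text{on }(0,t_K] .
\end{equation}
Thus \eqref{param} maps the whole graph of $t_K$ onto an analytic arc in $\lambda k>0$. This arc is the zero set of $D$ in $\Omega_\lambda$, and $\partial_tQ\neq0$ on it.

As $\alpha\downarrow\alpha_K$ we have $t_K>-2(\alpha+2r)/g\to\infty$, so the arc tends to the cusp. For $\alpha\to\infty$ note that $Q=0$ implies $2\alpha t_K<1$. With $r\to0$, equation \eqref{Qf} gives $f'(t_K)\to0$. Hence $2\alpha t_K\to1$ and $ff''\to-1/2$, and so $j\to-\infty$.

Now let $\alpha>2$ and $Q\ge0$. By \eqref{fpos}, $P$ has no root in $[0,x_+)$, so its two smaller roots are negative. Such a value carries no torus for $\sigma=-1$, which completes (b). Its reflection $(-j,-k)$ does carry a torus for $\sigma=+1$. The arc in (c) is therefore the reflection of the part $\alpha>2$ of the arc in (b). At $\alpha=2$ the two negative roots merge and the torus shrinks to an elliptic periodic orbit. There $Q=\frac89(1-6t-3t^2)$, so $t_K=2/\sqrt3-1$. Inserting this in \eqref{param} and reflecting gives the stated point.
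\end{proof}

For $\sigma=-1$, part (a) is the inequality $B'>0$ that was checked numerically in \cite{CDHS}. The tori in (c) are among those surrounding the orbit born in the period doubling bifurcation at $j=\lambda^2$.

\section{Perturbation analysis}\label{pert}

We now consider commuting smooth functions $J$ and $H$ on a symplectic four-manifold, with $H$ depending smoothly on $\lambda$ and $J$ generating a circle action. We make two assumptions.
\begin{enumerate}
\item[(A1)] Near a point $o$ there are canonical co-ordinates in which $J=\pi_1-2\pi_2$ and $H=J+K+O(|\lambda||z|^3+|z|^4)$.
\item[(A2)] For $\lambda=0$ the connected component $\Lambda$ of the level set of $(J,H)$ through $o$ is compact. On $\Lambda\setminus\{o\}$ the action is free and $\dee J\wedge\dee H\ne0$.
\end{enumerate}
By Schwarz's theorem \cite{Schwarz}, a smooth function invariant under a linear action of a compact group is a smooth function of a Hilbert basis. So $H=F(J,\pi_1,\pi_3,\pi_4)$ near $o$, with $\lambda$ suppressed. Put $h_0(j)=F(j,0,0,0)=j+O(j^2)$. For $j<0$ this is the energy of the periodic orbit $z_1=0$. In this section $k=h-h_0(j)$, and $\kappa$ denotes $h_0''(0)$ at $\lambda=0$.

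An example is $H=J+K+(\pi_1+2\pi_2)^2$. Here $\Lambda$ reduces to the circle $p+4(p^2+q^2)=0$, and $\kappa=2$.

On the slice we have $(\pi_1,\sqrt2\pi_3,\sqrt2\pi_4)=x\,(1,p,q)$. By Hadamard's lemma and (A1) the reduced Hamiltonian is
\begin{equation}\label{xG}
 H-h_0(j)=x\,G,\qquad G=\lambda+p+O(\lambda^2+|j|+p^2+q^2),
\end{equation}
with $G$ smooth. Near $o$ the reduction of $\Lambda$ is the smooth curve $G=0$. By (A2) its two ends are joined by one regular arc. So the cylinders of the normal form close up to tori near $\Lambda$. Let $S$ be their action, multiplied by $2\pi$ as before, and put
\[
 \hat S(\xi,y)=\eps^{-2}S(\eps^2\xi,\eps^3y),\qquad \lambda=\eps\mu,\quad \mu\in\{0,\pm1\}.
\]
The next lemma adds error estimates to the splitting into near and far dynamics used in \cite{VN,CDHS}.

\begin{lemma}\label{scal}
(a) Locally uniformly in $\Omega_\mu$, the function $\hat S_y$ is bounded as $\eps\to0$, and every derivative of $\hat S$ of order at least two differs by $O(\eps)$ from that of the normal form with detuning $\mu$.

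(b) Let $\mu=0$. Near $(\xi,y)=(-1,0)$, on each side of $y=0$,
\[
 \hat S=A\,y\log(1/|y|)+B .
\]
Here $A$ is smooth in $(\xi,y,\eps)$ with $A(\xi,0,0)=(-\xi)^{-1/2}$. The function $B_y$ and the second and third derivatives of $B$ in $(\xi,y)$ are uniformly bounded, and $B_{\xi\xi}=O(|y|+\eps)$.
\end{lemma}

\begin{proof}
Fix $\beta$ small and $R$ large. Split the reduced orbit into the middle part $|q|\le R\eps$, the two tails $R\eps\le|q|\le\beta$, and the outer arc. By (A2) the outer arc contributes a smooth function of $(j,k,\lambda)$ to $S$. It thus contributes $O(\eps)$ to all the derivatives of $\hat S$ in question. The other parts contribute $\int p\,\dee q$. By \eqref{xG}, the equation $xG=k$ forces $p=O(\eps)$ in the middle part and $|p/q|$ small on the tails.

On a tail put $p=qY$. The equation becomes
\[
 (1+j/q^2+Y^2)\,(\lambda/q+Y+qG_1)=k/q^3 ,
\]
where $G_1$ is smooth in $(q,j/q^2,\lambda/q,Y)$. By the implicit function theorem $Y$ is a smooth function of $(q,j/q^2,k/q^3,\lambda/q)$ near zero. The tail $q>0$ contributes
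\[
 \int_R^{\beta/\eps}q\;Y\bigl(\eps q,\ \xi/q^2,\ y/q^3,\ \mu/q\bigr)\,\dee q
\]
to $\hat S$, and similarly for $q<0$. The $y$-derivative of the integrand is $O(q^{-2})$, and its derivatives of order at least two in $(\xi,y)$ are $O(q^{-3})$. In the latter, replacing the first argument of $Y$ by $0$ causes an error $O(\eps q^{-2})$, whose integral is $O(\eps)$. Extending the integral to infinity costs $O(\eps^2)$. What results is the tail of the normal form.

In the middle part scale $(p,q)$ by $\eps$. The Hamiltonian becomes $(\xi+p^2+q^2)(\mu+p+O(\eps))$ on a fixed compact set, and it is smooth in $\eps$ at $0$. Over $\Omega_\mu$ the arc is regular, so its contribution is smooth in $(\xi,y,\eps)$. This proves (a).

In (b) the arc passes two non-degenerate saddles, given by $x=G=0$. They lie on the level $y=0$ for all $\xi$ and $\eps$. We use the standard expansion of the action at a saddle, see \cite[Section~3]{Zung}: each passage contributes $\psi\,y\log(1/|y|)+\phi$, with $\psi$ and $\phi$ smooth in $y$ and the parameters. At $y=0$, $\psi$ is the reciprocal of the positive eigenvalue. For $\eps=0$ the saddles are $p=0$, $q=\pm\sqrt{-\xi}$, with eigenvalues $\pm2\sqrt{-\xi}$. This gives $A$ and the bounds on $B$. For $\eps=0$ and $y\to\pm0$ the orbit tends to the line $p=0$ with a detour along half of the circle $p^2+q^2=-\xi$. Then $\int p\,\dee q=\pm\pi|\xi|/2$ is linear in $\xi$. So $B_{\xi\xi}$ vanishes at $y=\eps=0$, and the last estimate follows.
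\end{proof}

\begin{theorem}\label{full}
Assume (A1), (A2) and $\lambda=0$. For the regular tori sufficiently close to $\Lambda$ the following holds.
\begin{enumerate}
\item[(a)] The twist vanishes on exactly one torus for each small energy $h>0$, and on none for $h\le0$. This torus has $j=h+O(h^2)$.
\item[(b)] The Kolmogorov condition can fail only where $j<0$ and
\begin{equation}\label{curve}
 h-h_0(j)=\bigl(8\kappa+o(1)\bigr)\frac{j^2}{\log(1/|j|)}\qquad(j\to0).
\end{equation}
If $\kappa\ne0$ it fails on exactly one torus for each small $j<0$, and these tori form a smooth curve.
\end{enumerate}
\end{theorem}

\begin{proof}
Differentiate $S(j,h-h_0(j))$ twice. Up to non-zero factors, the twist and the Kolmogorov determinant are
\begin{align*}
 \mathcal T&=h_0'^2\,\hat S_{yy}-2\eps h_0'\,\hat S_{\xi y}+\eps^2\hat S_{\xi\xi}-\eps^3h_0''\,\hat S_y,\\
 \mathcal D&=\hat S_{yy}\,(\hat S_{\xi\xi}-\eps h_0''\,\hat S_y)-\hat S_{\xi y}^2 ,
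\end{align*}
where $h_0'=1+O(\eps^2)$ and $h_0''=\kappa+O(\eps^2)$. Choose $\eps$ so that $\max(|\xi|,|y|)=1$.

Consider first the segment $\xi=-1$, $0<|y|\le y_0$. Put $L=\log(1/|y|)$, and let $o(1)$ refer to $(y,\eps)\to0$. Lemma~\ref{scal}(b) gives
\begin{gather*}
 \hat S_y=(1+o(1))L,\qquad \hat S_{yy}=-\frac{1+o(1)}{y},\qquad \hat S_{\xi y}=(\tfrac12+o(1))L,\\
 \hat S_{\xi\xi}=O(|y|L+\eps),\qquad \hat S_{yyy}=\frac{1+o(1)}{y^2},\\
 \hat S_{\xi yy}=O(1/|y|),\qquad \hat S_{\xi\xi y}=O(L).
\end{gather*}
The first term of $\mathcal T$ dominates, so $\mathcal T\ne0$ if $y_0$ and $\eps$ are small. For $E=\mathcal D/\hat S_{yy}$ we find
\begin{align}
 E/L&=(\tfrac14+o(1))\,yL-(\kappa+o(1))\,\eps, \label{E}\\
 E_y&=(\tfrac14+o(1))\,L^2+(\kappa+o(1))\,\eps/y. \label{Ey}
\end{align}
Fix $y_0$ small. By \eqref{E} any zero of $E$ has $|y|L=O(\eps)$, hence $yL=(4\kappa+o(1))\eps$ as $\eps\to0$. Therefore $y=(4\kappa+o(1))\,\eps/\log(1/\eps)$. With $j=-\eps^2$ and $k=\eps^3y$ this is \eqref{curve}.

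Let $\kappa\ne0$. All zeros then lie on the side $\kappa y>0$. On this side, by \eqref{E}, $E$ has the sign of $-\kappa$ near $y=0$ and the sign of $\kappa$ at $|y|=y_0$ once $\eps$ is small. By \eqref{Ey}, $E_y>0$ there. So there is exactly one zero, and it depends smoothly on $j$.

The remaining values of $(\xi,y)$ lie in a compact subset of $\Omega_0$. There Lemma~\ref{scal}(a) gives $\mathcal D=D+O(\eps)$ and $\mathcal T=T_k+O(\eps)$, also after one differentiation, where $D$ and $T_k$ belong to the normal form. By Theorem~\ref{kolm}(a), $\mathcal D<0$. This completes (b). By Theorem~\ref{twist}, $\mathcal T$ can vanish only near $(1,0)$, where $h>0$. Near that point we choose $\eps=\sqrt h$ instead. The energy level is then a graph $\xi=1+O(\eps)$ over the $y$-axis, with slope $O(\eps)$. Since $T_k(1,0)=0$ and $T_{kk}(1,0)<0$, the function $\mathcal T$ has exactly one zero on it, and this zero has $y=O(\eps)$. This proves (a).
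\end{proof}

For $\lambda\ne0$ the arcs of Theorems~\ref{twist} and~\ref{kolm}(b) are regular zero sets. By Lemma~\ref{scal}(a) they persist on compact subsets of $\Omega_{\pm1}$ as the exact zero sets of $\mathcal T$ and $\mathcal D$, displaced by $O(\lambda)$ in the scaled variables. We do not claim uniformity up to the critical values in that case.

\section{Other resonances}

Let $m_1,\dots,m_n$ be positive integers without common factor, with $n\ge2$ and sum $m\ge3$. Let $\omega_i\neq0$ satisfy $\sum m_i\omega_i=0$, and consider
\[
 H=\sum\omega_i|z_i|^2+K,\qquad K=\re\,(z_1^{m_1}\cdots z_n^{m_n}).
\]
For $n=2$ this is the truncated $p$:$-q$ resonance of \cite{SD}, with $(m_1,m_2)=(q,p)$. As in that paper the non-resonant terms are omitted, so for $m>3$ the model is not generic.

Write $|z_i|^2=m_i(x+j_i)$ with $j_n=0$. Then $j=(j_1,\dots,j_{n-1})$ is conserved and $H-K$ is linear in $j$. The angle $\varphi=\sum m_i\arg z_i$ is conjugate to $x$, and
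\[
 K=\sqrt\Phi\,\cos\varphi,\qquad \Phi=\prod\bigl(m_i(x+j_i)\bigr)^{m_i}.
\]
All values with $k\ne0$ are regular. A value with $k=0$ is regular exactly when $\min_i j_i$ is attained at a single index $i$ and $m_i=1$. Let $x=X(j,\Phi)$ be the inverse of $\Phi$ on $x>-\min_i j_i$. With $w=|k|\tan\varphi$ the action $\int x\,\dee\varphi$ of an orbit is
\begin{equation}\label{Sgen}
 S(j,k)=k\int_\R\frac{X(j,k^2+w^2)}{k^2+w^2}\,\dee w .
\end{equation}
As before, the Kolmogorov condition says that the Hessian of $S$ is non-singular.

\begin{theorem}
(a) For $n=2$ the Kolmogorov condition holds at every regular value. For $n\ge3$ it holds at a regular value exactly when $k\ne0$.

(b) Let $n=2$ and $m_1,m_2\ge2$. Then the twist is non-zero at all regular values in a neighbourhood of the origin. Each ray $\{(\rho^2j,\rho^mk):\rho>0\}$ with $k\ne0$ contains exactly one twistless value.
\end{theorem}

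\begin{proof}
For large $\Phi$ the function $X$ and its $j$-derivatives are $O(\Phi^{1/m})$, and each $\Phi$-derivative gains a factor $1/\Phi$. Since $m\ge3$ we may differentiate under the integral sign. Doing so at fixed $\varphi$ gives
\begin{gather*}
 T=S_k=2\int_\R X_\Phi\,\dee w,\qquad S_{kk}=4k\int_\R X_{\Phi\Phi}\,\dee w,\\
 S_{jj}=kC,\qquad C=\int_\R\frac{X_{jj}}{k^2+w^2}\,\dee w .
\end{gather*}
At a regular value with $k=0$ we relabel so that the minimum is attained at $i=n$. Then $X/\Phi$ is smooth at $\Phi=0$, and \eqref{Sgen} and these formulas remain valid.

Since $\Phi$ is increasing and strictly convex in $x$, we have $X_\Phi>0>X_{\Phi\Phi}$. Now differentiate $\sum m_i\log(X+j_i)=\mathrm{const}$ twice in a direction $\nu\ne0$ with $\nu_n=0$. This gives
\[
 \partial_\nu^2X\,\sum\frac{m_i}{X+j_i}=\sum\frac{m_i\,(\partial_\nu X+\nu_i)^2}{(X+j_i)^2}>0 .
\]
So the matrix $C$ is positive definite.

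We have $S(\rho^2j,\rho^mk)=\rho^2S(j,k)$. The corresponding Euler identity is, for $n=2$, the action formula of \cite{CDHS,SD}. Differentiating it gives
\begin{equation}\label{euler}
 2S_{jj}\,j+mk\,S_{jk}=0,\qquad 2j\cdot S_{jk}+mk\,S_{kk}=(2-m)\,T .
\end{equation}
By Cramer's rule, and by continuity at $k=0$,
\[
 \det\mathrm{Hess}\,S=-\frac{m-2}{m}\;k^{n-2}\;T\,\det C .
\]
This proves (a).

In (b) we have $H=\omega j+K$ with $\omega=m_1\omega_1$. The twist at $(\rho^2j,\rho^mk)$ is a non-zero multiple of
\[
 \omega^2S_{kk}-2\omega\rho^{m-2}S_{jk}+\rho^{2m-4}S_{jj},
\]
with the derivatives taken at $(j,k)$. As $S_{jj}S_{kk}<0$, there is exactly one positive root $\rho$. It remains to show that $S_{jk}/S_{kk}$ and $S_{jj}/S_{kk}$ are bounded on $\max(|j|,|k|)=1$, $k\ne0$, since then this root is bounded away from zero.

Only $j=\pm1$, $k\to0$ needs an argument. For small $\Phi$, $X$ is an analytic function of $\Phi^{1/m_i}$ with non-zero derivative, where $i$ is the index of the vanishing factor. Because $m_i\ge2$, it follows that $X_\Phi=O(1/\Phi)$ and $-X_{\Phi\Phi}\ge c\,\Phi^{-3/2}$ with $c>0$. The first bound gives $T=O(1/|k|)$. The second, integrated over $|w|\le|k|$, gives $|S_{kk}|\ge c'/|k|$ with $c'>0$. So $T/S_{kk}$ is bounded, and by \eqref{euler} so are the two quotients.
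\end{proof}

\appendix

\section{The Picard-Fuchs Equation for $T$}

The discriminant of \eqref{P} is $-k^2\delta$ with
\[
 \delta=27k^2-4\lambda(9j+\lambda^2)k+4js^2 .
\]
From \eqref{Trel}, $\oint\dee(x^2/w)=0$ and $\oint\dee(1/w)=0$ we get
\begin{align*}
 T&=-sM_2+4\lambda kM_1-3k^2M_0,\\
 U&=-4\lambda kM_2+(3k^2+2\lambda ks)M_1-2k^2sM_0,\\
 Z&:=3M_2-2sM_1+2\lambda kM_0=0 .
\end{align*}
Differentiation under the integral sign gives $T_k=kM_0-\lambda M_1$ and $U_k=kM_1-\lambda M_2$. Put
\[
 a=9k-8\lambda j,\qquad b=3\lambda k-2js,\qquad c=4\lambda js-2k(3j+2\lambda^2).
\]
Comparing the coefficients of $M_0$, $M_1$ and $M_2$ shows that
\begin{align*}
 -kaT+bU-k\delta\,T_k&=k^2(3s-4\lambda^2)\,Z=0,\\
 cT+aU-\delta\,U_k&=-kb\,Z=0 .
\end{align*}
Since $ka^2+bc=(3k-2\lambda j)\,\delta$, eliminating $U$ gives $bU_k=(3k-2\lambda j)T+kaT_k$. Hence
\[
 (k\delta\,T_k)_k=-(a+9k)T-kaT_k+3\lambda U+bU_k=3(2\lambda j-5k)T+3\lambda U,
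\]
which is \eqref{PF}.

\begin{thebibliography}{99}

\bibitem{CG} W.A. Coppel and L. Gavrilov. The period function of a Hamiltonian quadratic system. \emph{Differential Integral Equations} 6 (1993), 1357--1365.

\bibitem{CDHS} R.H. Cushman, H.R. Dullin, H. Han{\ss}mann and S. Schmidt. The $1$:$\pm2$ resonance. \emph{Regul. Chaotic Dyn.} 12 (2007), 642--663. arXiv:0708.3919.

\bibitem{DI} H.R. Dullin and A.V. Ivanov. (Vanishing) twist in the saddle-centre and period-doubling bifurcation. arXiv:nlin/0305033.

\bibitem{DV} H.R. Dullin and S. V\~u Ng\d{o}c. Vanishing twist near focus-focus points. \emph{Nonlinearity} 17 (2004), 1777--1785.

\bibitem{Horozov} E. Horozov. Perturbations of the spherical pendulum and Abelian integrals. \emph{J. reine angew. Math.} 408 (1990), 114--135.

\bibitem{NSZ} N.N. Nekhoroshev, D.A. Sadovski\'i and B.I. Zhilinski\'i. Fractional Hamiltonian monodromy. \emph{Ann. Henri Poincar\'e} 7 (2006), 1099--1211.

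\bibitem{Rink} B. Rink. A Cantor set of tori with monodromy near a focus-focus singularity. \emph{Nonlinearity} 17 (2004), 347--356.

\bibitem{SD} S. Schmidt and H.R. Dullin. Dynamics near the $p$:$-q$ resonance. \emph{Physica D} 239 (2010), 1884--1891. arXiv:0905.0334.

\bibitem{Schwarz} G.W. Schwarz. Smooth functions invariant under the action of a compact Lie group. \emph{Topology} 14 (1975), 63--68.

\bibitem{VN} S. V\~u Ng\d{o}c. On semi-global invariants for focus-focus singularities. \emph{Topology} 42 (2003), 365--380.

\bibitem{Zung} N.T. Zung. Kolmogorov condition near hyperbolic singularities of integrable Hamiltonian systems. arXiv:0706.1590.

\end{thebibliography}

\end{document}
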